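\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ker}{\operatorname{Ker}}
\renewcommand{\Im}{\operatorname{Im}}

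\begin{document}

\title{Duflo-Serganova functor and associated varieties of Verma modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Verma modules over basic classical Lie superalgebras by means of the Duflo-Serganova functor. For a distinguished Borel subalgebra, an arbitrary weight $\lam$ and an arbitrary self-commuting odd element $x$, we give a combinatorial criterion for $DS_x(M(\lam))$ to be non-zero.

This determines the associated variety of $M(\lam)$, a problem which Coulembier and Serganova solved for $\gl(1|n)$, $\gl(m|1)$ and $\gl(2|2)$.

For $\gl(n|n)$, regular integral $\lam$ and $x$ of rank $n$, the answer is given by the multiplication of Bruhat cells in $GL(n)$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $\g$ be one of the complex Lie superalgebras $\gl(m|n)$, $\osp(m|2n)$, $D(2,1;a)$, $G(3)$, $F(4)$, and let
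$$X=\{x\in\g_{\bar 1}: [x,x]=0\}.$$
An element $x\in X$ acts on any $\g$-module $M$ with square zero. The homology of this action is denoted by $DS_x(M)$, and the set
$$X_M=\{x\in X: DS_x(M)\neq 0\}$$
is called the \emph{associated variety} of $M$. Both notions are due to Duflo and Serganova; see \cite{DS, GHSS}.

The action of $DS_x$ on simple finite-dimensional modules was computed in \cite{HW} for $\gl(m|n)$ and in \cite{GH} for $\osp(m|2n)$. The periplectic case, for $x$ of rank $1$, was treated in \cite{ES}.

Associated varieties in category $\mathcal O$ were studied by Coulembier and Serganova in \cite{CS}. They are stable only under a Borel subgroup $B_0$ of the even group, and they depend on more than the atypicality of the module. The first modules to consider are the Verma modules for the distinguished Borel subalgebra. Their associated varieties were described completely in \cite{CS} for $\gl(1|n)$, $\gl(m|1)$ and $\gl(2|2)$, and the general case was left open. More recently, Hirota \cite{Hi} computed functors $DS_x$ of rank $1$ on Verma modules for certain Borel subalgebras of general linear superalgebras. Unitarizable highest weight modules are studied in \cite{Sch}, and the related question of the complexity of Verma modules is studied in \cite{Cx}.

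In this paper we solve the problem for all the superalgebras listed above and for all weights.

\subsection{}
Let $M(\lam)$ be the Verma module of highest weight $\lam-\rho$. An \emph{iso-set} is a linearly independent set $S$ of mutually orthogonal isotropic roots. It defines an element $x_S=\sum_{\beta\in S}e_\beta$ of $X$.

Assume that the Borel subalgebra is distinguished and that $S$ consists of positive roots. We attach to $S$ a sequence of even roots, as follows. Take a root of minimal height in $S$, and apply simple even reflections to the Borel subalgebra until this root becomes simple. Then discard it, pass to the root system orthogonal to it, and repeat. Let $\gamma_1,\ldots,\gamma_\ell$ be the roots in which we have reflected.

Our first main result is the following.

\begin{introtheorem}[See Theorems \ref{thm:main}, \ref{thm:variety}]\label{intro:main}
Assume that the Borel subalgebra is distinguished, and let $\lam$ be any weight. The set $X_{M(\lam)}$ is a union of orbits $B_0x_S$, where $S$ is an iso-set of positive roots.

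Such an orbit lies in $X_{M(\lam)}$ if and only if there exist weights $\lam=\mu_0,\mu_1,\ldots,\mu_\ell$ such that $\mu_\ell$ is orthogonal to $S$, and for each $t$ we have
$$\mu_t=\mu_{t-1},\qquad\text{or}\qquad \langle\mu_{t-1},\gamma_t^\vee\rangle\in\Z_{>0}\ \text{ and }\ \mu_t=s_{\gamma_t}\mu_{t-1}.$$
\end{introtheorem}

\begin{remark}
For $\g=\gl(m|n)=\g_{-1}\oplus\g_0\oplus\g_1$ we prove a similar criterion for \emph{every} Borel subalgebra and every $x\in\g_1\cup\g_{-1}$. This includes all $x$ of rank $1$. We make no claim about non-distinguished Borel subalgebras beyond the cases covered by Theorem \ref{thm:main}.
\end{remark}

\subsection{}
For $\gl(m|n)$ the criterion becomes a rule for sorting two sequences of labels (Theorem \ref{thm:gl}). In a special case it takes a classical form. Let $B$ be the group of upper triangular matrices in $GL(n)$.

\begin{introtheorem}[See Corollary \ref{cor:cells}]\label{intro:cells}
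Let $\g=\gl(n|n)$, let $c_1<\ldots<c_n$ be integers, and let $w,y,u\in S_n$. Set
$$\lam=\sum_{i=1}^n\left(c_{w(i)}\eps_i-c_{y(i)}\delta_{n+1-i}\right),\qquad S=\{\eps_{u(i)}-\delta_{n+1-i}: 1\leq i\leq n\}.$$
Then $x_S\in X_{M(\lam)}$ if and only if $ByB\subset BwB\cdot BuB$.
\end{introtheorem}

\subsection{}
The proof bears some resemblance to that of \cite{ES}, where a technique similar to that of \cite{HW} is used. There, the functor $DS_x$ is commuted with translation functors, and the problem is reduced to an extreme position, where a highest weight vector gives the answer. One then lowers the rank and repeats, recording the parity shifts in order to see which terms cancel.

Our reduction uses twisting functors \cite{AL, CM} and odd reflections. Each step expresses the homology of a Verma module through that of other Verma modules, by long exact sequences. We lift the parity to an integer degree, and show that all the non-zero terms begin in the same degree. This rules out cancellation. The chains in Theorem \ref{intro:main} are analogues of the distinguished subexpressions of Deodhar \cite{De}.

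\section{Preliminaries}

\subsection{General}
The base field is $\C$. Modules are considered up to change of parity. Given a self-commuting odd element $x$, a module $N$ is called \emph{$x$-acyclic} if $DS_x(N)=\Ker x/\Im x$ vanishes. If two terms of a short exact sequence are $x$-acyclic, then so is the third.

\subsection{Basic classical Lie superalgebras}

\subsubsection{Roots}
Fix a Cartan subalgebra $\h\subset\g$. Let $\Delta$ be the set of roots, $(\cdot,\cdot)$ the invariant form, and $e_\alpha$ a root vector for $\alpha\in\Delta$. We will use the following standard property.

\begin{lemma}\label{lem:strings}
Let $\beta$ be an isotropic root and let $\alpha\neq\pm\beta$ be a root.
\begin{enumerate}
\item If $(\alpha,\beta)=0$, then $\alpha\pm\beta$ are not roots.
\item If $(\alpha,\beta)\neq0$, then $\alpha+\Z\beta$ contains exactly two roots, namely $\alpha$ and one of $\alpha\pm\beta$. The operator $\ad e_\beta$ maps one of the two root spaces isomorphically onto the other.
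\end{enumerate}
\end{lemma}

\begin{proof}
The assertions on roots are read off the lists of roots in \cite{K}. In (2), the two root spaces form a module over $e_{\pm\beta}$ on which $[e_\beta,e_{-\beta}]$ is invertible, so $e_\beta$ acts non-trivially.
\end{proof}

For an iso-set $S$, let $\Delta_S$ be the set of roots which are orthogonal to $S$ and do not lie in $\pm S$. By Lemma \ref{lem:strings},
$$\g_S=\h\oplus\bigoplus_{\alpha\in\Delta_S}\C e_\alpha$$
is a subalgebra, and its root vectors commute with $e_\beta$ for all $\beta\in S$. We write $\g_\beta$, $\Delta_\beta$ when $S=\{\beta\}$.

For $\gl$ and $\osp$, the set $\Delta_S$ is a root system of the same series and smaller rank. In the exceptional cases we have $|S|\leq1$, and $\Delta_\beta$ has no odd roots. In inductive arguments we allow $\g$ to be one of the algebras $\g_S$; the Cartan subalgebra $\h$ never changes.

\subsubsection{Gradings and Borel subalgebras}
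We fix $z\in\h$ such that every odd root takes the value $\pm1$ on $z$, and every even root takes the value $0$ or $\pm2$. We call $\alpha(z)$ the \emph{degree} of $\alpha$. For $\gl(m|n)$ we use the usual grading $\g_{-1}\oplus\g_0\oplus\g_1$ or its opposite.

All our Borel subalgebras $\fb$ contain $\h$. We call $\fb$ \emph{distinguished} if all its roots have non-negative degree. The distinguished Borel subalgebras of \cite{K} have this property, with $z$ equal to $1$ on the odd simple root and to $0$ on the other simple roots.

Let $\rho_\fb$ be half the sum of the even positive roots minus half the sum of the odd positive roots. For $\lam\in\h^*$, we denote by $M_\fb(\lam)$ the Verma module of $\fb$-highest weight $\lam-\rho_\fb$.

Let $\gamma$ be a simple root which is even or isotropic. Replacing $\gamma$ by $-\gamma$ gives a Borel subalgebra $\fb^\gamma$. We have:
\begin{itemize}
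\item If $\gamma$ is even, then $\rho_{\fb^\gamma}=\rho_\fb-\gamma$ and $\langle\rho_\fb,\gamma^\vee\rangle=1$.
\item If $\gamma$ is isotropic, then $\rho_{\fb^\gamma}=\rho_\fb+\gamma$ and $(\rho_\fb,\gamma)=0$. Moreover,
\begin{equation}\label{eq:rho}
\rho_\fb-\rho_{\fb\cap\g_\gamma}\in\C\gamma .
\end{equation}
Indeed, by Lemma \ref{lem:strings} the positive roots not orthogonal to $\gamma$ come in pairs $\alpha,\alpha+\gamma$ of opposite parities.
\end{itemize}

\subsubsection{Induction from a minimal parabolic}\label{sssec:ind}
For $\gamma$ as above, set $\fs=\h+\C e_\gamma+\C e_{-\gamma}$. Let $\fu$ be the span of the positive root vectors other than $e_\gamma$, and let $\fu^-$ be the opposite subalgebra. For an $\fs$-module $Z$, we let $\fu$ act by zero and put
$$I(Z)=U(\g)\otimes_{U(\fs+\fu)}Z .$$
The functor $I$ is exact, and $I(Z)\cong U(\fu^-)\otimes Z$ as an $\fs$-module. The modules $M_\fb(\lam)$ and $M_{\fb^\gamma}(\lam)$ are obtained by applying $I$ to Verma modules for the two Borel subalgebras of $\fs$.

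\subsection{The self-commuting cone}
Let $G_0$ be the connected group of automorphisms of $\g$ generated by $\exp\ad\g_{\bar0}$, and let $B_0$ be the Borel subgroup corresponding to $\fb_{\bar0}$. The group $B_0$ acts on $M_\fb(\lam)$ compatibly with its action on $\g$, so $X_{M_\fb(\lam)}$ is $B_0$-stable.

By a theorem of Duflo and Serganova \cite{DS, GHSS}, every element of $X$ is $G_0$-conjugate to $x_S$ for some iso-set $S$. We need the following refinement. For $\gl(m|n)$, the $B_0$-orbits on $X$ were classified in \cite{CS}.

\begin{lemma}\label{lem:orbits}
Every element of $X$ is $B_0$-conjugate to $x_S$ for some iso-set $S$.
\end{lemma}

\begin{proof}
Let $Y=\bigcup_SB_0x_S$. The normalization of the root vectors is irrelevant, since $S$ is linearly independent. It suffices to show that $Y$ is stable under each minimal parabolic subgroup $B_0\cup B_0n_\alpha U_\alpha$ of $G_0$. Here $\alpha$ is a simple root of $\g_{\bar0}$, the element $n_\alpha$ represents $s_\alpha$, and $U_\alpha$ is the root subgroup.

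We have $n_\alpha x_S\in Y$. If $1\neq g\in U_\alpha$, then $n_\alpha g\in B_0U_{-\alpha}$. So it is enough to prove, for each $S$, one of the inclusions
$$n_\alpha U_\alpha x_S\subset Y,\qquad U_{-\alpha}x_S\subset Y.$$
This is clear if $e_\alpha$ or $e_{-\alpha}$ commutes with $x_S$.

Otherwise there are $\beta_1,\beta_2\in S$ such that $\beta_1-\alpha$ and $\beta_2+\alpha$ are roots, and $\beta_1\neq\beta_2$ by Lemma \ref{lem:strings}. Hence $\g$ is of type $\gl$ or $\osp$. Distinct roots of $S$ involve distinct basis vectors $\eps_i$, $\delta_j$, so we may write
$$\alpha=\eta_1-\eta_2,\qquad\beta_1=\eta_1-\theta_1,\qquad\beta_2=\eta_2-\theta_2,$$
where $\eta_1,\eta_2,\theta_1,\theta_2$ are distinct basis vectors up to sign.

Then $\alpha'=\theta_1-\theta_2$ is an even root, and both $U_\alpha x_S$ and $U_{\alpha'}x_S$ equal $x_S+\C e_{\eta_1-\theta_2}$. Similarly, $U_{-\alpha}x_S=U_{-\alpha'}x_S$. If $\alpha'$ is negative, this gives the second inclusion. If $\alpha'$ is positive, we obtain the first one, since $n_\alpha$ commutes with $U_{\alpha'}$.
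\end{proof}

\section{The Duflo-Serganova functor on Verma modules: main theorem}

In this section $\fb$ is any Borel subalgebra, $S$ is an iso-set of positive roots of degree $1$, and $x=x_S$.

\subsection{Statement of the theorem}

\begin{definition}\label{def:step}
A \emph{step} for the triple $(\g,\fb,S)$ is a simple root $\gamma$ of one of the following types.
\begin{itemize}
\item[(E)] The root $\gamma$ is even of degree $0$. There exists $\beta\in S$ such that $\beta-\gamma$ is a root, and such that $\gamma-\beta+\beta'$ is not a negative root for any $\beta'\in S\setminus\{\beta\}$.
\item[(O)] The root $\gamma$ is isotropic of degree $1$, and is not orthogonal to $S$.
\item[(R)] The root $\gamma$ belongs to $S$.
\end{itemize}
A step of type (E) or (O) leads to the triple $(\g,\fb^\gamma,S)$. A step of type (R) leads to the triple $(\g_\gamma,\fb\cap\g_\gamma,S\setminus\{\gamma\})$.

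A \emph{contraction} is a sequence $\Gamma=(\gamma_1,\ldots,\gamma_d)$ of consecutive steps after which the iso-set is empty.
\end{definition}

\begin{definition}\label{def:adm}
A weight $\lam$ is \emph{$\Gamma$-admissible} if there are weights $\lam=\mu_0,\ldots,\mu_d$ satisfying the following conditions for each $t$, according to the type of $\gamma=\gamma_t$.
\begin{itemize}
\item[(E)] Either $\mu_t=\mu_{t-1}$, or $\langle\mu_{t-1},\gamma^\vee\rangle\in\Z_{>0}$ and $\mu_t=s_\gamma\mu_{t-1}$.
\item[(O)] Either $\mu_t=\mu_{t-1}$, or $(\mu_{t-1},\gamma)=0$ and $\mu_t\in\mu_{t-1}+\Z_{>0}\gamma$.
\item[(R)] We have $\mu_t=\mu_{t-1}$ and $(\mu_t,\gamma)=0$.
\end{itemize}
\end{definition}

\begin{remark}\label{rmk:end}
All steps following a step $\gamma$ of type (R) are orthogonal to $\gamma$. So the orthogonality conditions in (R) together say that $\mu_d$ is orthogonal to $S$.
\end{remark}

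\begin{theorem}\label{thm:main}
Let $\Gamma$ be a contraction of $(\g,\fb,S)$, and let $\lam\in\h^*$. The following are equivalent:
\begin{enumerate}
\item $DS_x(M_\fb(\lam))\neq0$.
\item The weight $\lam$ is $\Gamma$-admissible.
\end{enumerate}
\end{theorem}

In particular, admissibility does not depend on the choice of $\Gamma$.

\begin{proof}
In Section \ref{ssec:aux1} we define graded functors $\D^i$ which vanish on $x$-acyclic modules. Put
$$\kappa=(\lam-\rho_\fb)(z)-d .$$
We will prove the following stronger statement, which we call $P(\Gamma,\lam)$:
\begin{itemize}
\item If $\lam$ is not $\Gamma$-admissible, then $M_\fb(\lam)$ is $x$-acyclic.
\item If $\lam$ is $\Gamma$-admissible, then $\D^i(M_\fb(\lam))=0$ for $i<\kappa$, and $\D^\kappa(M_\fb(\lam))\neq0$.
\end{itemize}
We use induction on $d$. The case $d=0$ is Lemma \ref{lem:D}(3). The inductive step is carried out in Lemma \ref{lem:R}, \ref{lem:E} or \ref{lem:O}, according to the type of $\gamma_1$.
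\end{proof}

\begin{example}
Let $\g=\osp(3|2)$, with simple roots $\delta-\eps$ and $\eps$, and let $\lam=a\eps+b\delta$. For $S=\{\delta-\eps\}$ we may take $\Gamma=(\delta-\eps)$, so $x_S\in X_{M(\lam)}$ iff $a+b=0$. For $S=\{\delta+\eps\}$ we may take $\Gamma=(\eps,\delta+\eps)$. Hence $x_S\in X_{M(\lam)}$ iff either $a=b$, or $a+b=0$ and $2a\in\Z_{>0}$.
\end{example}

\subsection{Proof of Theorem \ref{thm:main}: auxiliary results, part 1}\label{ssec:aux1}

Let $\n_S^-$ be the span of the negative root vectors of $\g_S$. It commutes with $x$.

\begin{definition}
Let $N$ be a weight module over the subalgebra spanned by $\h$, $\n_S^-$ and the $e_\beta$, $\beta\in S$. Consider the Chevalley-Eilenberg complex
$$C(N)=\bigoplus_{j\geq0}\Lambda^j(\n_S^-)\otimes N$$
with its boundary map $\partial$; the exterior powers are taken in the super sense. We place a vector of weight $\nu$ in the $j$-th summand in degree $\nu(z)-j$. Then $\partial+(-1)^jx$ is a differential of degree $1$. Its cohomology in degree $i$ is denoted by $\D^i(N)$.
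\end{definition}

The degrees are complex numbers, but we only compare degrees which differ by integers. A step does not change $\n_S^-$: a root of type (E) or (O) does not lie in $\Delta_S$, and a step of type (R) does not change $\Delta_S$.

\begin{lemma}\label{lem:D}
\mbox{}
\begin{enumerate}
\item A short exact sequence $0\to N'\to N\to N''\to0$ gives a long exact sequence, with connecting maps $\D^i(N'')\to\D^{i+1}(N')$.
\item If $N$ is $x$-acyclic, then $\D^i(N)=0$ for all $i$.
\item If $S=\emptyset$, then $\D^i(M_\fb(\lam))$ is one-dimensional for $i=(\lam-\rho_\fb)(z)$, and is zero otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $C(-)$ is exact. For (2), filter $C(N)$ by the subcomplexes $\bigoplus_{j\leq r}\Lambda^j(\n_S^-)\otimes N$, $r\geq0$. Their union is $C(N)$, and the successive quotients are sums of copies of $(N,x)$. In (3) we are computing the homology of the negative nilradical with coefficients in a free module of rank one.
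\end{proof}

By a \emph{height function} we mean a linear function on the root lattice which takes positive integer values on the simple roots.

\begin{lemma}\label{lem:height}
Fix a height function. Let $T$ be any iso-set, and let $T_0\subset T$ consist of its roots of minimal height. Let $N$ be a weight module for $\h$ and the $e_\beta$, $\beta\in T$, whose weights are of the form $\nu$ minus a sum of positive roots, for a fixed $\nu$. If $N$ is $x_{T_0}$-acyclic, then it is $x_T$-acyclic.
\end{lemma}

\begin{proof}
The module $N$ is graded by integer heights, which are bounded above. Let $v\neq0$ satisfy $x_Tv=0$. Its component of lowest height is killed by $x_{T_0}$, so it equals $x_{T_0}w$ for a homogeneous $w$. Then $v-x_Tw$ is a cycle which is zero or has larger lowest height. After finitely many repetitions we reach zero.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}: auxiliary results, part 2}

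Throughout this subsection, we write $\Gamma=(\gamma,\Gamma')$ and assume that $P(\Gamma',\mu)$ holds for all $\mu$. We use the notation of Section \ref{sssec:ind} for the root $\gamma$, and set $\rho=\rho_\fb$. For a weight $\nu$ orthogonal to an isotropic $\gamma$, we denote by $\C_\nu$ the one-dimensional $\fs$-module of weight $\nu$.

Note that $P(\Gamma',\mu)$ gives the vanishing of $\D^i$ in low degrees whether or not $\mu$ is admissible, by Lemma \ref{lem:D}(2).

\begin{lemma}\label{lem:R}
If $\gamma$ is of type (R), then $P(\Gamma,\lam)$ holds.
\end{lemma}

\begin{proof}
Choose a height function with value $1$ on $\gamma$ and $2$ on the other simple roots. Then $\gamma$ is the only root of minimal height in $S$. We have $M_\fb(\lam)=I(K)$, where $K$ is two-dimensional with weights $\lam-\rho$ and $\lam-\rho-\gamma$.

Assume $(\lam,\gamma)\neq0$, so that $\lam$ is not admissible. Then $K$ is $e_\gamma$-acyclic, and so is $U(\fu^-)\otimes K$. By Lemma \ref{lem:height}, the module $M_\fb(\lam)$ is $x$-acyclic.

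Now assume $(\lam,\gamma)=0$. We have an exact sequence
\begin{equation}\label{eq:R}
0\to I(\C_{\lam-\rho-\gamma})\to M_\fb(\lam)\to I(\C_{\lam-\rho})\to0 .
\end{equation}
Let $\nu$ be one of $\lam-\rho$, $\lam-\rho-\gamma$, and let $V(\nu)=U(\g_\gamma)\otimes\C_\nu\subset I(\C_\nu)$ be the $\g_\gamma$-submodule generated by the highest weight vector. It is a Verma module for $\g_\gamma$. It is killed by $e_\gamma$, so $x$ acts on it as $x_{S\setminus\{\gamma\}}$.

By Lemma \ref{lem:strings}, the $e_\gamma$-module $\fu^-$ is the direct sum of the trivial module $\n_\gamma^-$ and an acyclic module $A$. Symmetrization identifies $I(\C_\nu)$ with $\operatorname{Sym}(\n_\gamma^-)\otimes\operatorname{Sym}(A)$, and $V(\nu)$ with the first factor. For $r>0$ the module $\operatorname{Sym}^r(A)$ is acyclic, being a summand of $A^{\otimes r}$. Hence $I(\C_\nu)/V(\nu)$ is $e_\gamma$-acyclic, and by Lemma \ref{lem:height} it is $x$-acyclic. Thus $I(\C_\nu)$ and $V(\nu)$ have the same $DS_x$ and the same $\D^i$.

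By \eqref{eq:rho}, we have $V(\nu)=M_{\fb\cap\g_\gamma}(\lam+t\gamma)$ for some $t\in\C$. Since $\gamma$ is orthogonal to $\Delta_\gamma$, the weight $\lam+t\gamma$ is $\Gamma'$-admissible iff $\lam$ is $\Gamma$-admissible. If it is not, all the terms of \eqref{eq:R} are $x$-acyclic.

If it is, the lowest degree in which $\D^i(I(\C_\nu))\neq0$ is $\nu(z)-(d-1)$. This equals $\kappa$ for the left term of \eqref{eq:R}, and $\kappa+1$ for the right term. The long exact sequence completes the proof.
\end{proof}

The purpose of the condition in Definition \ref{def:step}(E) is the following vanishing statement.

\begin{lemma}\label{lem:loc}
Let $\gamma$ be of type (E), and let $Z$ be an $\fs$-module on which $e_\gamma$ acts bijectively. Then $I(Z)$ is $x$-acyclic.
\end{lemma}

\begin{proof}
Take $\beta$ as in Definition \ref{def:step}, and put $F=[x,e_{\gamma-\beta}]$. By Lemma \ref{lem:strings}, the bracket $[e_\beta,e_{\gamma-\beta}]$ equals $ce_\gamma$ with $c\neq0$.

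For $\beta'\in S\setminus\{\beta\}$, the weight $\gamma-\beta+\beta'$ differs from $\gamma$ and is not a negative root. It is also non-zero, since $\beta-\beta'$ is not a root. Therefore $F\in ce_\gamma+\fu$.

Grade $U(\fu^-)$ by non-negative integers, counting the simple roots other than $\gamma$. This gives a grading on $I(Z)=U(\fu^-)\otimes Z$, which is strictly lowered by $\fu$ and preserved by $e_\gamma$. On each graded piece, $e_\gamma$ acts as the sum of the nilpotent operator $\ad e_\gamma\otimes1$ and the bijective operator $1\otimes e_\gamma$. These commute, so $e_\gamma$ is bijective on $I(Z)$. By triangularity, so is $F$.

Thus $F$ is an automorphism of the complex $(I(Z),x)$. It is also homotopic to zero, since $F=xe_{\gamma-\beta}+e_{\gamma-\beta}x$. Hence the complex is acyclic.
\end{proof}

\begin{lemma}\label{lem:E}
If $\gamma$ is of type (E), then $P(\Gamma,\lam)$ holds.
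\end{lemma}

\begin{proof}
Write $M(\mu)=M_\fb(\mu)=I(Z(\mu))$ and $M'(\mu)=M_{\fb^\gamma}(\mu)=I(Z'(\mu))$. Here $Z(\mu)$ is the Verma module of $\fs$ with highest weight $\mu-\rho$, and $Z'(\mu)=\C[e_\gamma]v$ is the Verma module with lowest weight $\mu-\rho+\gamma$. Put $s=s_\gamma$. Since $\gamma(z)=0$, the degree appearing in $P(\Gamma',\lam)$ and in $P(\Gamma',s\lam)$ is $\kappa+1$.

The localization $\C[e_\gamma^{\pm1}]v$ is an $\fs$-module. Its quotient by $Z'(\mu)$ has the same character as $Z(\mu)$. If $\langle\mu,\gamma^\vee\rangle\notin\Z_{>0}$, then $Z(\mu)$ is simple, and hence isomorphic to this quotient. For such $\mu$ we obtain an exact sequence
$$0\to M'(\mu)\to I(\C[e_\gamma^{\pm1}]v)\to M(\mu)\to0 .$$
Its middle term is $x$-acyclic by Lemma \ref{lem:loc}. So $M(\mu)$ is $x$-acyclic iff $M'(\mu)$ is, and
\begin{equation}\label{eq:shift}
\D^i(M(\mu))\cong\D^{i+1}(M'(\mu)).
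\end{equation}
This proves the lemma when $\langle\lam,\gamma^\vee\rangle\notin\Z_{>0}$.

Now let $\langle\lam,\gamma^\vee\rangle\in\Z_{>0}$. Then $\lam$ is $\Gamma$-admissible iff at least one of $\lam$, $s\lam$ is $\Gamma'$-admissible. Let $L$ be the finite-dimensional simple $\fs$-module of highest weight $\lam-\rho$. Its lowest weight is $s\lam-\rho+\gamma$, so we have exact sequences
\begin{gather}
0\to M(s\lam)\to M(\lam)\to I(L)\to0,\label{eq:E1}\\
0\to M'(\lam)\to M'(s\lam)\to I(L)\to0.\label{eq:E2}
\end{gather}
By \eqref{eq:E2} we have $\D^i(I(L))=0$ for $i<\kappa$. By \eqref{eq:shift}, applied to $\mu=s\lam$, the same holds for $M(s\lam)$. Then \eqref{eq:E1} gives $\D^i(M(\lam))=0$ for $i<\kappa$, together with an embedding
$$\D^{\kappa+1}(M'(s\lam))\cong\D^\kappa(M(s\lam))\hookrightarrow\D^\kappa(M(\lam)).$$
So if $s\lam$ is $\Gamma'$-admissible, then $\D^\kappa(M(\lam))\neq0$, as required.

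If $s\lam$ is not $\Gamma'$-admissible, then $M'(s\lam)$ and $M(s\lam)$ are $x$-acyclic. By \eqref{eq:E1} and \eqref{eq:E2}, the module $M(\lam)$ is $x$-acyclic iff $M'(\lam)$ is, and
$$\D^\kappa(M(\lam))\cong\D^\kappa(I(L))\cong\D^{\kappa+1}(M'(\lam)).$$
The statement now follows from $P(\Gamma',\lam)$.
\end{proof}

Steps of type (O) are needed only for non-distinguished Borel subalgebras.

\begin{lemma}\label{lem:O}
If $\gamma$ is of type (O), then $P(\Gamma,\lam)$ holds.
\end{lemma}

\begin{proof}
For $j\geq0$ put $M_j=M_{\fb^\gamma}(\lam+j\gamma)$. Since $\gamma(z)=1$ and $\rho_{\fb^\gamma}=\rho+\gamma$, the degree appearing in $P(\Gamma',\lam+j\gamma)$ is $\kappa+j$.

If $(\lam,\gamma)\neq0$, then $M_\fb(\lam)$ and $M_0$ are induced from the same two-dimensional simple $\fs$-module, and there is nothing to prove.

Assume $(\lam,\gamma)=0$. Then $\lam$ is $\Gamma$-admissible iff $\lam+j\gamma$ is $\Gamma'$-admissible for some $j\geq0$. Put $N_j=I(\C_{\lam-\rho+(j-1)\gamma})$. We have exact sequences
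\begin{gather}
0\to N_{j+1}\to M_j\to N_j\to0,\label{eq:O1}\\
0\to N_0\to M_\fb(\lam)\to N_1\to0.\label{eq:O2}
\end{gather}
Let $\phi_j$ be the connecting map of \eqref{eq:O1}, either for $DS_x$ or for $\D$. We claim:
\begin{equation}\label{eq:nilp}
\text{every class for $N_j$ is killed by $\phi_{j+r}\cdots\phi_{j+1}\phi_j$ for some $r$.}
\end{equation}
Indeed, write $M_j=U(\fu^-)\otimes(\C v\oplus\C e_\gamma v)$, and identify each $N_j$ with $U(\fu^-)$. The section $w\mapsto w\otimes v$ of \eqref{eq:O1} commutes with $\h$ and with $\n_S^-\subset\fu^-$. So $\phi_j$ is induced by the map which sends $w$ to the coefficient of $e_\gamma v$ in $x(w\otimes v)$.

Since $x\in\fu$, we have $x(w\otimes v)=[x,w](1\otimes v)$, and the PBW degree of $[x,w]$ is at most that of $w$. A PBW monomial contributing to $e_\gamma v$ has a factor $e_\gamma$. Hence the map strictly lowers the PBW degree in $U(\fu^-)$, which proves \eqref{eq:nilp}.

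If $\lam$ is not admissible, then all the $M_j$ are $x$-acyclic, so all the $\phi_j$ are bijective. By \eqref{eq:nilp} the modules $N_j$ are $x$-acyclic, and by \eqref{eq:O2} so is $M_\fb(\lam)$.

Now let $\lam$ be admissible. For $i<\kappa$ we have $\D^{i+j}(M_j)=0$ for all $j$. So all the maps $\phi_j:\D^{i+j}(N_j)\to\D^{i+j+1}(N_{j+1})$ are injective, and \eqref{eq:nilp} gives
\begin{equation}\label{eq:low}
\D^{i+j}(N_j)=0\qquad\text{for } i<\kappa,\ j\geq0 .
\end{equation}
Let $k$ be minimal such that $\lam+k\gamma$ is $\Gamma'$-admissible. By \eqref{eq:low} we have $\D^{\kappa+k}(N_{k+1})=0$, so the non-zero space $\D^{\kappa+k}(M_k)$ embeds into $\D^{\kappa+k}(N_k)$. The maps $\phi_j$ with $j<k$ are bijective, and therefore $\D^\kappa(N_0)\neq0$.

Finally, $\D^i(N_1)=0$ for $i\leq\kappa$ by \eqref{eq:low}. So \eqref{eq:O2} gives $\D^i(M_\fb(\lam))\cong\D^i(N_0)$ for $i\leq\kappa$. This completes the proof of the lemma, and of Theorem \ref{thm:main}.
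\end{proof}

\section{Computation of associated varieties}

\subsection{Existence of contractions}

\begin{theorem}\label{thm:variety}
Let $x\in X$ and $\lam\in\h^*$. Assume one of the following:
\begin{enumerate}
\item[(a)] The Borel subalgebra $\fb$ is distinguished.
\item[(b)] We have $\g=\gl(m|n)$ and $x\in\g_1\cup\g_{-1}$.
\end{enumerate}
Choose an iso-set $S$ with $x\in B_0x_S$. If $S$ contains a negative root, then $x\notin X_{M_\fb(\lam)}$. Otherwise $(\g,\fb,S)$ has a contraction $\Gamma$, and $x\in X_{M_\fb(\lam)}$ if and only if $\lam$ is $\Gamma$-admissible.

In case (a), one can choose $\Gamma$ without steps of type (O).
\end{theorem}

\begin{proof}
The set $S$ exists by Lemma \ref{lem:orbits}, and we may assume $x=x_S$. We use the usual height, equal to $1$ on each simple root.

Suppose $S$ contains a negative root. Then the set $S_0$ of its roots of minimal height consists of negative roots. By the PBW theorem, $M_\fb(\lam)$ is free over $\C[x_{S_0}]/(x_{S_0}^2)$. So it is $x$-acyclic by Lemma \ref{lem:height}.

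Suppose now that $S$ consists of positive roots. They have degree $1$: in case (a) this is automatic, and in case (b) it holds after replacing $z$ by $-z$ if necessary, since $B_0$ preserves $\g_{\pm1}$. By Theorem \ref{thm:main}, it remains to construct a contraction. We use induction on $|S|$, and then on the minimal height of a root in $S$.

Let $\beta\in S$ have minimal height. If $\beta$ is simple, we make a step of type (R). Assume it is not. For any simple root $\gamma$ and any $\beta'\in S$, the weight $\gamma-\beta+\beta'$ has positive height. So the last condition in Definition \ref{def:step}(E) is automatic.

In case (a), write $\beta$ as a sum of two positive roots. One of them, say $\eta$, has degree $0$. It is therefore even, and $[e_{-\eta},e_\beta]\neq0$. The negative root vectors of degree $0$ are generated by the $e_{-\gamma}$ with $\gamma$ simple of degree $0$. Hence $\beta-\gamma$ is a root for one such $\gamma$, and $\gamma$ is a step of type (E).

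By Lemma \ref{lem:strings}, $\beta+\gamma$ is not a root, so $\langle\beta,\gamma^\vee\rangle>0$. The height of $\beta$ for $\fb^\gamma$ equals the height of $s_\gamma\beta$ for $\fb$, so it has decreased. The subalgebra $\fb^\gamma$ is again distinguished.

In case (b), the Borel subalgebra is given by an ordering $\eta_1,\ldots,\eta_{m+n}$ of the $\eps_i$ and $\delta_j$. Write $\beta=\eta_p-\eta_q$ with $q>p+1$, and put $\gamma=\eta_p-\eta_{p+1}$. Since $\beta$ has degree $1$, the root $\gamma$ is either even of degree $0$ or odd of degree $1$. Moreover, $\beta-\gamma$ is a root. So $\gamma$ is a step of type (E) or (O), and it lowers the height of $\beta$ by one.
\end{proof}

Together with Remark \ref{rmk:end}, case (a) gives Theorem \ref{intro:main}.

\subsection{The general linear Lie superalgebra}

Let $\g=\gl(m|n)$, with the distinguished ordering $\eps_1,\ldots,\eps_m,\delta_1,\ldots,\delta_n$. We write
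$$\lam=\sum_ia_i\eps_i-\sum_jb_j\delta_j ,$$
so that $\lam$ is orthogonal to $\eps_i-\delta_j$ iff $a_i=b_j$. Consider an iso-set
$$S=\{\eps_{i_1}-\delta_{j_1},\ldots,\eps_{i_k}-\delta_{j_k}\},\qquad j_1<\ldots<j_k .$$
Define $u\in S_m$ by $u(m+1-r)=i_r$ for $r\leq k$, and by requiring that $u$ be increasing on $\{1,\ldots,m-k\}$. Define $v\in S_n$ by $v(r)=j_r$ for $r\leq k$, and by requiring that $v$ be increasing on $\{k+1,\ldots,n\}$.

\begin{definition}
Fix a reduced expression $u=s_{t_1}\cdots s_{t_l}$. For $t=t_1,\ldots,t_l$ in turn, we interchange the entries in positions $t$ and $t+1$ of the sequence $a$. An interchange may be skipped if the current entry in position $t$ minus the one in position $t+1$ is a positive integer. The set of sequences obtainable in this way is denoted by $a\cdot u$.

The set $b\cdot v$ is defined similarly, except that an interchange may be skipped if this difference is a negative integer.
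\end{definition}

\begin{theorem}\label{thm:gl}
We have $x_S\in X_{M(\lam)}$ if and only if there exist $a'\in a\cdot u$ and $b'\in b\cdot v$ such that
$$a'_{m+1-r}=b'_r\qquad\text{for } r=1,\ldots,k .$$
\end{theorem}

\begin{proof}
We reorder the $\delta$'s along the reduced expression of $v$, and then the $\eps$'s along that of $u$. Let us check that each of these interchanges is a step of type (E).

In the first stage, $\gamma=\delta_p-\delta_{j_r}$, where $\delta_p$ does not occur in $S$. Take $\beta=\eps_{i_r}-\delta_{j_r}$. Then $\beta-\gamma$ is a root, and $\gamma-\beta+\beta'$ is not a root for $\beta'\in S\setminus\{\beta\}$.

In the second stage, $\gamma=\eps_{i_r}-\eps_p$, where either $\eps_p$ does not occur in $S$, or $p=i_{r'}$ with $r'>r$. Take the same $\beta$. The only possible root of the form $\gamma-\beta+\beta'$ with $\beta'\neq\beta$ is $\delta_{j_r}-\delta_{j_{r'}}$, which is positive.

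We arrive at the ordering $\ldots,\eps_{i_k},\ldots,\eps_{i_1},\delta_{j_1},\ldots,\delta_{j_k},\ldots$, and $k$ steps of type (R) complete a contraction.

Now list the labels of $\mu_t$ in the current ordering. If $\mu_t=\mu_{t-1}$, then two adjacent entries are interchanged. If $\mu_t=s_\gamma\mu_{t-1}$, then the list is unchanged. Since
$$\langle\lam,(\eps_p-\eps_q)^\vee\rangle=a_p-a_q,\qquad\langle\lam,(\delta_p-\delta_q)^\vee\rangle=b_q-b_p,$$
the statement is a reformulation of Theorem \ref{thm:main}.
\end{proof}

\begin{example}
Let $\g=\gl(3|2)$, $a=(2,0,1)$ and $b=(1,0)$. For $k=2$ we have $v=1$, so the condition reads $(2,0,1)\in a\cdot u$. It holds exactly for $u=1$, $s_1$ and $s_1s_2s_1$. In the last case one skips the middle interchange:
$$(2,0,1)\to(0,2,1)\to(0,2,1)\to(2,0,1).$$
Thus the orbits of rank $2$ in $X_{M(\lam)}$ correspond to the iso-sets
$$\{\eps_3-\delta_1,\ \eps_2-\delta_2\},\qquad\{\eps_3-\delta_1,\ \eps_1-\delta_2\},\qquad\{\eps_1-\delta_1,\ \eps_2-\delta_2\}.$$
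\end{example}

We conclude with two special cases.

\begin{corollary}
The root vector $e_{\eps_i-\delta_j}$ lies in $X_{M(\lam)}$ if and only if there exist $p\geq i$ and $q\leq j$ such that
$$a_p=b_q,\qquad a_i-a_p\in\Z_{\geq0},\qquad b_j-b_q\in\Z_{\geq0}.$$
\end{corollary}

\begin{proof}
Here $u=s_is_{i+1}\cdots s_{m-1}$ and $v=s_{j-1}\cdots s_1$. The possible last entries of $a'\in a\cdot u$ are the $a_p$ with $p\geq i$ and $a_i-a_p\in\Z_{\geq0}$. The possible first entries of $b'\in b\cdot v$ are the $b_q$ with $q\leq j$ and $b_j-b_q\in\Z_{\geq0}$.
\end{proof}

\begin{corollary}\label{cor:cells}
In the setting of Theorem \ref{intro:cells}, we have $x_S\in X_{M(\lam)}$ if and only if $ByB\subset BwB\cdot BuB$.
\end{corollary}

\begin{proof}
We have $k=n$ and $v=1$. Identify $w'\in S_n$ with the sequence $(c_{w'(1)},\ldots,c_{w'(n)})$. By Theorem \ref{thm:gl}, we have $x_S\in X_{M(\lam)}$ iff $y\in w\cdot u$. An interchange replaces $w'$ by $w's_t$, and it may be skipped iff $w's_t<w'$. This is precisely the multiplication rule
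$$Bw'B\cdot Bs_tB=\begin{cases}Bw's_tB&\text{if } w's_t>w',\\ Bw's_tB\cup Bw'B&\text{if } w's_t<w'.\end{cases}$$
Since $BuB=Bs_{t_1}B\cdots Bs_{t_l}B$, the statement follows.
\end{proof}

\begin{thebibliography}{GHSS}

\bibitem[AL]{AL} H. H. Andersen, N. Lauritzen, \emph{Twisted Verma modules}, in: Studies in memory of Issai Schur, Progr. Math. 210, Birkh\"auser, 2003.

\bibitem[CM]{CM} K. Coulembier, V. Mazorchuk, \emph{Primitive ideals, twisting functors and star actions for classical Lie superalgebras}, J. Reine Angew. Math. 718 (2016).

\bibitem[CS]{CS} K. Coulembier, V. Serganova, \emph{Homological invariants in category $\mathcal O$ for the general linear superalgebra}, Trans. Amer. Math. Soc. 369 (2017); arXiv:1501.01145.

\bibitem[Cx]{Cx} \emph{Categorical complexity of Verma and simple modules in the distinguished category $\mathcal O$ for $\gl(m|n)$}, preprint, arXiv:2612.11505.

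\bibitem[De]{De} V. Deodhar, \emph{On some geometric aspects of Bruhat orderings I. A finer decomposition of Bruhat cells}, Invent. Math. 79 (1985).

\bibitem[DS]{DS} M. Duflo, V. Serganova, \emph{On associated variety for Lie superalgebras}, arXiv:math/0507198.

\bibitem[ES]{ES} I. Entova-Aizenbud, V. Serganova, \emph{Duflo-Serganova functor and superdimension formula for the periplectic Lie superalgebra}, arXiv:1910.02294.

\bibitem[GH]{GH} M. Gorelik, T. Heidersdorf, \emph{Semisimplicity of the $DS$ functor for the orthosymplectic Lie superalgebra}, arXiv:2010.14975.

\bibitem[GHSS]{GHSS} M. Gorelik, C. Hoyt, V. Serganova, A. Sherman, \emph{The Duflo-Serganova functor, vingt ans apr\`es}, arXiv:2203.00529.

\bibitem[Hi]{Hi} S. Hirota, \emph{Duflo-Serganova functors and Brundan-Goodwin's parabolic inductions}, preprint.

\bibitem[HW]{HW} T. Heidersdorf, R. Weissauer, \emph{Cohomological tensor functors on representations of the general linear supergroup}, arXiv:1406.0321.

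\bibitem[K]{K} V. G. Kac, \emph{Lie superalgebras}, Adv. Math. 26 (1977).

\bibitem[Sch]{Sch} S. Schmidt, \emph{Beyond finite dimensions: Duflo-Serganova cohomology, the formal superdimension, and a Kac-Wakimoto theorem for unitarizable supermodules}, arXiv:2611.20729.

\end{thebibliography}

\end{document}
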